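\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\md}{\mathbf{mod}}
\newcommand{\bmd}{\mathbf{bmd}}
\newcommand{\com}{\mathbf{com}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Canonical Tannaka duality without semisimplicity]
{Canonical Tannaka duality for finite tensor categories without semisimplicity}
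\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all finite rigid tensor categories with simple unit over an
algebraically closed field are comodule categories of Hopf algebroids over
one simple algebra, which is an increasing union of finite-dimensional
semisimple algebras. A finite-dimensional semisimple base does not suffice
in any characteristic. In particular, there is a finite-dimensional complex
quasi-Hopf algebra whose representation category comes from no face algebra
and no weak Hopf algebra.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bC$ be a split finite tensor category over a field $\K$. When $\bC$
is semisimple, Hayashi's canonical Tannaka duality \cite{Ha} embeds $\bC$
into the bimodules over $R=\K\times\dots\times\K$ and identifies it with
the comodule category of a face algebra, that is, of a bialgebroid over
$R$ (cf.\ \cite{Sc}). Ostrik \cite{Os} related realizations over
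finite-dimensional semisimple bases, or weak Hopf algebras, to semisimple
module categories.

The known extensions to non-semisimple categories each give up part of this
conclusion. Etingof and Ostrik \cite[Proposition 2.7]{EO} keep the base, but
obtain only a weak \emph{quasi}-Hopf algebra. Brugui\`eres, Lack and
Virelizier \cite[Section 7]{BLV} obtain a Hopf algebroid, but its base is
the endomorphism algebra of a projective generator, which is semisimple only
if $\bC$ is. The general theorems of Ph\`ung H\^o Hai \cite{Hai} and
Szlach\'anyi \cite{Sz} also use a ring built from $\bC$, with no
semisimplicity property.

In this paper, we determine how much semisimplicity of the base can be kept.
We extend Hayashi's functor to a fully faithful embedding over an increasing
union of split semisimple algebras (Theorem \ref{tower}). This covers all
his categories and all rigid ones. For rigid categories with simple unit over
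an algebraically closed field, one simple algebra of this kind serves for all
$\bC$ at once (Theorem \ref{universal}). We then show that the union cannot
be replaced by a finite-dimensional semisimple algebra, even if $\bC$ is the
representation category of a quasi-Hopf algebra (Theorem \ref{negative}).
Thus the word ``semisimple'' cannot be deleted from Hayashi's theorem, nor
the word ``quasi'' from that of Etingof and Ostrik. In positive
characteristic this last fact is easy, and is implicit in Gelaki's work
\cite{Ge}. We know of no earlier example in characteristic zero.

Sections 2 and 3 collect definitions and the known reconstruction theorem
over a base algebra. In Section 4, we construct the embedding, and in
Section 5, we make its base universal. Section 6, which is independent of
Sections 3--5, contains the counterexamples.

Throughout, categories and functors are $\K$-linear, monoidal functors are
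strong, and algebra maps are unital. We write $\md(A)$ for the category of
finite-dimensional left $A$-modules, and $\bmd(R)$ for the category of
$R$-bimodules which are finitely generated projective on the right.

\section{Preliminaries}

An abelian category is \emph{split finite} if it is equivalent to the
category of finite-dimensional modules over a finite-dimensional algebra
and its simple objects have endomorphism algebra $\K$. By a \emph{tensor
category} we mean a non-zero abelian monoidal category whose tensor product
is bilinear and exact in each variable. As in \cite{Ha}, we do not require
rigidity, or simplicity of the unit $\one$. We shall use the condition
\begin{equation}\label{ideal}
 P\otimes X\ \text{is projective for every projective $P$ and every $X$.}
\end{equation}
It holds if $\bC$ is semisimple. It also holds if $\bC$ is rigid, because
then $-\otimes X$ has an exact right adjoint.

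A \emph{fiber functor over} an algebra $R$ is a faithful exact monoidal
functor from $\bC$ to $R$-bimodules with values in $\bmd(R)$.

An algebra is \emph{ultramatricial} if it is the union of an increasing
sequence of subalgebras, each a finite product of matrix algebras over $\K$.
By Elliott's theorem (\cite{El}, \cite[Chapter 15]{Go}), such an algebra $R$
is determined up to isomorphism by the ordered group $K_0(R)$ together with
the element $[R]$. It is simple if every non-zero positive element of
$K_0(R)$ is an order unit.

A \emph{semisimple module category} over $\bC$ is a non-zero semisimple
abelian category with finite-dimensional morphism spaces and a bilinear left
action of $\bC$ which is exact in each variable. If $\bC$ has a fiber functor
over a finite-dimensional semisimple algebra $R$, then $\md(R)$ is such a
module category. This applies to the categories of finite-dimensional modules
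and comodules of a weak bialgebra, in particular of a face algebra: the
forgetful functor is a fiber functor over the base, which is
finite-dimensional and separable (cf.\ \cite{BCJ}).

\section{The Tannaka duality over a base algebra}

Let $\Omega$ be a fiber functor over $R$ on a split finite tensor category
$\bC$. Set $M^*=\Hom_R(M,R)$ for a right module $M$, and
\[
 C(\Omega)=\int^{X}\Omega(X)^*\otimes_\K\Omega(X).
\]
By \cite[Section 2]{Hai}, $C(\Omega)$ is an $R$-bialgebroid, and $\Omega$
lifts to a monoidal functor into its right comodules. If $\bC$ is rigid, then
$C(\Omega)$ is a Hopf algebroid in the sense of that paper. We denote by
$\com(C(\Omega))$ the category of right comodules which are finitely
generated as right $R$-modules.

We recall why the lift is an equivalence. Identify $\bC$ with the
finite-dimensional right modules over a finite-dimensional algebra $\Lambda$.
Then $\Omega=-\otimes_\Lambda M$ with $M=\Omega(\Lambda)$, and
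$C(\Omega)=M^*\otimes_\Lambda M$ as an $R$-coring. Since $\Omega$ is faithful
and exact, $M$ is faithfully flat over $\Lambda$. On the category of all
$\Lambda$-modules, $-\otimes_\Lambda M$ has the right adjoint $-\otimes_RM^*$.
Hence Beck's theorem identifies this category with that of all
$C(\Omega)$-comodules. If $X\otimes_\Lambda M$ is finitely generated over $R$,
it equals $X'\otimes_\Lambda M$ for a finite-dimensional $X'\subset X$, and
$X'=X$ by faithful flatness. This proves the following known result
(cf.\ \cite{Br}, \cite{Hai}).

\begin{prop}\label{tannaka}
A fiber functor $\Omega$ on a split finite tensor category $\bC$ induces a
monoidal equivalence $\bC\cong\com(C(\Omega))$.
\end{prop}

\section{The tower of fiber functors}

Let $\bC$ be a split finite tensor category satisfying \eqref{ideal}. We
suppress its associativity constraints. The construction below is modeled on
the inductive limit actions of unitary fusion categories on AF $C^*$-algebras
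(cf.\ \cite{CHJ}). There, every stage is semisimple. Here the stages need not
be, and the next lemma makes up for this.

\begin{lem}\label{factor}
Let $F$ be an exact functor between split finite categories, all of whose
values are projective. For each object $T$, the map $\End(T)\to\End(F(T))$
factors through a finite product of matrix algebras over $\K$.
\end{lem}

\begin{proof}
Write $F=-\otimes_\Lambda N$, where $N$ is a finite-dimensional
$\Lambda$-$\Lambda'$-bimodule, projective over $\Lambda$. As both algebras are
split, the simple bimodules are the $\Hom_\K(L,L')$, where $L$ and $L'$ are
simple right modules. A projective bimodule resolution of $N$ splits over
$\Lambda$, so $L\otimes_\Lambda-$ turns it into a projective resolution of
$F(L)$. Therefore
\[
 \Ext^1_{\Lambda\text{-}\Lambda'}(N,\Hom_\K(L,L'))
 \cong\Ext^1_{\Lambda'}(F(L),L')=0 .
\]
Thus $N$ is a projective bimodule, and
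$N\cong\bigoplus_j\Lambda e_j\otimes_\K e'_j\Lambda'$ for some idempotents
$e_j,e'_j$. Then $F(T)\cong\bigoplus_jTe_j\otimes_\K e'_j\Lambda'$ naturally
in $T$, and the map factors through $\prod_j\End_\K(Te_j)$.
\end{proof}

A \emph{tower} consists of a projective generator $T_0$ of $\bC$, positive
integers $k_0=1,k_1,k_2,\dots$, and projective generators $Q^n_{ba}$
$(n\ge0,\ 1\le a\le k_n,\ 1\le b\le k_{n+1})$. For example, one may take all
$k_n=1$ and all these objects equal to the sum of the indecomposable
projectives. Define
\begin{equation}
 F_n:\bC^{k_n}\to\bC^{k_{n+1}},\quad
 F_n(N)_b=\bigoplus_aQ^n_{ba}\otimes N_a,\qquad T_{n+1}=F_n(T_n).
\end{equation}
The functor $F_n$ is exact, takes projective values, and commutes with the
componentwise right action of $\bC$. If $Q$ is a generator, then $\one$ is a
quotient of some $Q^{\oplus s}$, so any $X$ is a quotient of
$(Q\otimes X)^{\oplus s}$. It follows that $F_n$ is faithful, that $T_n$ is a
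projective generator of $\bC^{k_n}$, and that $T_n\otimes X\ne0$ for $X\ne0$.
We set
\begin{equation}
 R_n=\End(T_n),\qquad \Omega_n(X)=\Hom(T_n,T_n\otimes X),
\end{equation}
with the bimodule structure $rfs=(r\otimes\id_X)\circ f\circ s$. Then
$\Omega_n$ is faithful and exact, $\Omega_n(\one)=R_n$, and $\Omega_n(X)$ lies
in $\bmd(R_n)$ by \eqref{ideal}. The natural map
\[
 \Hom(T_n,N)\otimes_{R_n}\Omega_n(Y)\to\Hom(T_n,N\otimes Y),\qquad
 f\otimes g\mapsto(f\otimes\id_Y)\circ g,
\]
is bijective for $N=T_n$, and hence for every projective $N$. Taking
$N=T_n\otimes X$, we get associative and unital isomorphisms
$\Omega_n(X)\otimes_{R_n}\Omega_n(Y)\cong\Omega_n(X\otimes Y)$. So $\Omega_n$
is a fiber functor over $R_n$.

The functors $F_n$ induce injections $R_n\to R_{n+1}$ and
$\Omega_n(X)\to\Omega_{n+1}(X)$ which respect all these structures. Put
\begin{equation}
 R=\varinjlim R_n,\qquad \Omega(X)=\varinjlim\Omega_n(X).
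\end{equation}
Then $\Omega$ is faithful, exact and monoidal. For projective $N\in\bC$ we have
\[
 \Hom(T_0,N)\otimes_{R_0}R_n\cong\Hom(T_n,F_{n-1}\cdots F_0(N)),
\]
again by reduction to $N=T_0$. Hence $\Omega(X)\cong\Omega_0(X)\otimes_{R_0}R$
as right modules, so $\Omega$ is a fiber functor over $R$. It also follows
that the right $R$-linear maps are given by
\begin{equation}\label{homs}
 \Hom_R(\Omega(X),\Omega(Y))=\varinjlim\Hom(T_n\otimes X,T_n\otimes Y).
\end{equation}
By Lemma \ref{factor}, a finite product of matrix algebras lies between $R_n$
and $R_{n+1}$. Thus $R$ is ultramatricial.

Finally, we show that $\Omega$ is full. Let $\eta:\Omega(X)\to\Omega(Y)$ be a
bimodule map, represented in \eqref{homs} by $h:T_n\otimes X\to T_n\otimes Y$.
The transition maps in \eqref{homs} are injective, so $h$ commutes with the
action of $R_n$, and $F_n(h)$ with that of $R_{n+1}$. As $T_n$ and $T_{n+1}$
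are projective generators, $h$ and $F_n(h)$ extend uniquely to natural
transformations $-\otimes X\to-\otimes Y$ on $\bC^{k_n}$ and $\bC^{k_{n+1}}$.
These are families $\sigma=(\sigma^a)$ and $\theta=(\theta^b)$ of natural
transformations on $\bC$.

We have $\theta_{F_n(N)}=F_n(\sigma_N)$ for $N=T_n$, and hence for all $N$ by
exactness. For $N=(\one,0,\dots,0)$ this says that
$\theta^b_{Q^n_{b1}}=\id\otimes f$ for all $b$, where
$f=\sigma^1_{\one}:X\to Y$. Since $Q^n_{b1}$ is a projective generator,
$\theta^b=\id\otimes f$ on all objects. Therefore $F_n(h)=\id\otimes f$ and
$\eta=\Omega(f)$. Together with Proposition \ref{tannaka}, this proves the
following.

\begin{thm}\label{tower}
Let $\bC$ be a split finite tensor category over any field. Suppose that
$\bC$ is semisimple or rigid, or more generally that it satisfies
\eqref{ideal}. Then each tower gives a fully faithful fiber functor $\Omega$
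over an ultramatricial algebra $R$, and a monoidal equivalence
$\bC\cong\com(C(\Omega))$. If $\bC$ is rigid, the $R$-bialgebroid $C(\Omega)$
is a Hopf algebroid.
\end{thm}

\noindent{\it Remark}. If $\bC$ is semisimple and $T_0$ is the sum of its
simple objects, then $R_0=\K\times\dots\times\K$, and the bottom stage
$\Omega_0$ is exactly the canonical fiber functor of \cite{Ha}.

\section{The universal base}

In this section, $\K$ is algebraically closed and $\bC$ is finite and rigid
with simple unit. Let $L_i$ be its simple objects, $P_i$ their projective
covers, and $G=\bigoplus_i\Z[P_i]$ the Grothendieck group of projective
objects. We use two facts from \cite[Sections 2.4 and 2.7]{EO}. The
Frobenius--Perron dimension $d$ is the only character of the Grothendieck ring
which is positive on all $L_i$, and
\begin{equation}\label{regular}
 \sum_id(L_i)[P_i\otimes X]=d(X)\sum_id(L_i)[P_i]\qquad(X\in\bC).
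\end{equation}
The $\Q$-span $\F\subset\R$ of the $d(L_i)$ is a number field. Define
\[
 \rho:\F\to\Q\otimes G,\qquad \rho(u)=\sum_i\Tr_{\F/\Q}(u\,d(L_i))\,[P_i].
\]
Applying $\Tr_{\F/\Q}(u\,\cdot\,)$ to the coefficients in \eqref{regular} gives
\begin{equation}\label{rho}
 \rho(u)\cdot[X]=\rho(u\,d(X)).
\end{equation}
In particular, $d\circ\rho$ is $\F$-linear, so $d(\rho(u))=cu$ for a constant
$c\in\F$. Let $\E$ be a countable field with $\F\subset\E\subset\R$.

\begin{lem}\label{weights}
For positive $t_1,\dots,t_m\in\E$, there exist positive $\F$-linearly
independent $w_1,\dots,w_l\in\E$ and projective generators $Q_{bj}$ such that
$[Q_{bj}]\in\rho(\F)$ and $t_j=\sum_bw_b\,d(Q_{bj})$ for all $j$.
\end{lem}

\begin{proof}
Choose among the $t_j$ a basis $s=(s_1,\dots,s_l)$ of their $\F$-span, and
write $t_j=sa_j$ with column vectors $a_j\in\F^l$. Let $W$ be the matrix with
entries $W_{bb'}=s_{b'}+\epsilon\delta_{bb'}$, where $\epsilon>0$. It is
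invertible, and $sW=(\epsilon+\sum_bs_b)s$. So for small $\epsilon$, the
vectors $sW^{-1}$ and $Wa_j$ have positive entries. These conditions are open,
so we may replace $W$ by a nearby rational matrix. Then the entries $v_b$ of
$sW^{-1}$ are positive $\F$-linearly independent elements of $\E$, the entries
$u_{bj}$ of $Wa_j$ are positive elements of $\F$, and $t_j=\sum_bv_bu_{bj}$.

The field $\F$ is dense in $\F\otimes_\Q\R$. Take $\vartheta\in\F$ close to
the idempotent belonging to the given embedding $\F\subset\R$. Then
$\vartheta>0$, and each $\Tr_{\F/\Q}(\vartheta u_{bj}d(L_i))$ is close to
$u_{bj}d(L_i)>0$. After multiplying $\vartheta$ by a positive integer, all
these traces are positive integers. Hence $\rho(\vartheta u_{bj})=[Q_{bj}]$ for
a projective generator $Q_{bj}$. Since $d(Q_{bj})=c\vartheta u_{bj}$, we have
$c>0$, and we may take $w_b=v_b/(c\vartheta)$.
\end{proof}

List the positive elements of $\E$ as $e_0,e_1,\dots$. We construct a tower
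together with positive $\F$-linearly independent weights
$w^n_1,\dots,w^n_{k_n}\in\E$. Take any $T_0$ and $w^0_1=1/d(T_0)$. Given
$w^n$, apply Lemma \ref{weights} to $w^n_1,\dots,w^n_{k_n},e_n$. Let $w^{n+1}$
be the resulting weights, and put $Q^n_{ba}=Q_{ba}$ for $a\le k_n$.

By Morita equivalence, $K_0(R_n)=G^{k_n}$. The positive cone consists of the
classes of projective objects, $[R_n]=[T_n]$, and the transition maps are
induced by $F_n$. The maps
\[
 \psi_n:G^{k_n}\to\E,\qquad \psi_n(x)=\sum_aw^n_a\,d(x_a),
\]
satisfy $\psi_{n+1}F_n=\psi_n$. They define a positive map
$\psi:K_0(R)\to\E$ with $\psi([R])=1$.

If $\psi_n(x)=0$, then all $d(x_a)$ vanish by linear independence, so
$F_n(x)=0$ by \eqref{rho}. Thus $\psi$ is injective. Moreover, $e_n$ is the
value of $\psi_{n+1}$ on the projective object $(Q_{b,k_n+1})_b$. So $\psi$
maps the positive cone onto $\E_{\ge0}$, and is an isomorphism of ordered
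groups.

By Elliott's theorem, $R$ is simple and depends only on $\K$ and $\E$. We
denote it by $U_\E$. The case $\bC=\md(\K)$ shows that $U_\E$ exists for every
countable subfield $\E$ of $\R$.

Conversely, let $\E$ be any such subfield and $\Omega$ any fiber functor on
$\bC$ over $U_\E$. The functor $-\otimes_{U_\E}\Omega(X)$ induces an
order-preserving additive endomorphism of $K_0(U_\E)=\E$. This must be
multiplication by its value at $1$, which is $[\Omega(X)]\in\E$. Hence
$X\mapsto[\Omega(X)]$ is a character of the Grothendieck ring. It is positive
on simple objects, since a non-zero finitely generated projective module over
an ultramatricial algebra has non-zero class. So it equals $d$, and
$\F\subset\E$. We have proved the following.

\begin{thm}\label{universal}
Let $\K$ be algebraically closed and let $\E\subset\R$ be a countable
subfield. A finite rigid tensor category $\bC$ with simple unit has a fiber
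functor $\Omega$ over the simple ultramatricial algebra $U_\E$ if and only if
the Frobenius--Perron dimensions of its objects lie in $\E$. In that case
$\Omega$ can be chosen fully faithful, and $\bC\cong\com(C(\Omega))$.

In particular, every such $\bC$ is the comodule category of a Hopf algebroid
over the single algebra $U_{\overline\Q\cap\R}$.
\end{thm}

\noindent{\it Example}. We have $U_\Q=\varinjlim M_{n!}(\K)$. Since
Frobenius--Perron dimensions are algebraic integers,
\cite[Proposition 2.6]{EO} shows that the categories above which have a fiber
functor over $U_\Q$ are exactly the representation categories of
finite-dimensional quasi-Hopf algebras.

\medskip
\noindent{\it Remark}. The algebra $U_{\overline\Q\cap\R}$ plays the role
which the hyperfinite $\mathrm{II}_1$ factor plays for amenable $C^*$-tensor
categories (cf.\ \cite{HY}).

\section{Tensor categories with no face algebra}

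In this section, $\K$ is algebraically closed. Until the last subsection, it
has characteristic zero. We construct a category $\md(H)\oplus\md(\K)$ of
Tambara--Yamagami type. A semisimple module category over it would give a
semisimple $H$-comodule algebra which deforms a certain Nichols algebra. We
choose $H$ so that two defining relations cannot be deformed at the same time,
and this forces a nilpotent ideal.

\subsection{A self-dual Hopf algebra}
Let $\xi$ be a primitive $24$th root of unity. Let $\Gamma=(\Z/24\Z)^2$, with
standard generators $g_1,g_2$. For $\alpha=(a,b)\in\Z^2$, we write
$g^\alpha=g_1^ag_2^b$. Define a symmetric bicharacter $q$ on $\Gamma$ by
$q(g_i,g_j)=q_{ij}$, where
\begin{equation}
 q_{11}=\xi^{18},\qquad q_{12}=q_{21}=\xi,\qquad q_{22}=\xi^{12}=-1 .
\end{equation}
It is non-degenerate, because $18\cdot12-1\equiv-1\pmod{24}$.

Give $\cF=\K\langle x_1,x_2\rangle$ its natural $\Z^2$-grading, and let
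$\cF\#\K\Gamma$ be the Hopf algebra with
\[
 gx_ig^{-1}=q(g,g_i)x_i,\quad \Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\quad
 \Delta(g)=g\otimes g\qquad(g\in\Gamma).
\]
Let $B=\cF/I$ be the Nichols algebra of $(q_{ij})$. With $\zeta=\xi^2$, we have
$(q_{11},q_{12}q_{21},q_{22})=(-\zeta^3,\zeta,-1)$, so $B$ is of type
$\mathfrak{ufo}(7)$. We use the following known description (\cite{Hk},
\cite[Section 10.7]{AA}; see also \cite[Section 3.3]{GP}).
\begin{itemize}
\item[(B1)] The ideal $I$ is generated by $x_1^4$, $x_2^2$ and one element $r$
of degree $(3,2)$, namely the braided commutator
$[[x_1,[x_1,x_2]],[x_1,x_2]]$.
\item[(B2)] The algebra $B$ has PBW generators of degrees
$(1,0)$, $(3,1)$, $(2,1)$, $(1,1)$, $(0,1)$ and heights $4,2,3,3,2$. Thus
$\dim B=144$, and its top component is a line of degree $(12,6)$.
\end{itemize}
Put $H=B\#\K\Gamma$, so that $\dim H=288^2$. The grading $H=\bigoplus_kH(k)$
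by total degree induces the coradical filtration.

Extend each character of $\Gamma$ by zero on $H(k)$, $k>0$. Define
$x_i^*\in H^*$ by $x_i^*(x_jg)=\delta_{ij}$ and by zero outside $H(1)$. Then
\[
 \Delta(x_i^*)=x_i^*\otimes1+q(g_i,\cdot)\otimes x_i^*,\qquad
 \chi x_i^*\chi^{-1}=\chi(g_i)x_i^*
\]
for every character $\chi$. So $g\mapsto q(g,\cdot)$, $x_i\mapsto x_i^*$ is a
Hopf algebra map $\cF\#\K\Gamma\to H^*$. The resulting Hopf pairing $\tau$ of
$\cF\#\K\Gamma$ with itself is symmetric, since it is so on generators. Hence
it descends to $H\times H$. As $\tau(g,h)=q(g,h)$ and
$\tau(x_ig,x_jh)=\delta_{ij}q(g,h)$, its radical is a graded Hopf ideal which
meets $H(0)\oplus H(1)$ trivially. Therefore $\tau$ is non-degenerate.

Let $b_{\rm top}$ span the top component of $B$. Define $\lambda\in H^*$ by
$\lambda(b_{\rm top}g)=\delta_{g,1}$ and by zero in lower degrees. Then
\begin{equation}\label{cointegral}
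 (\lambda\otimes\id)\Delta(h)=\lambda(h)1,\qquad
 (\id\otimes\lambda)\Delta(h)=\lambda(h)g_0\qquad(h\in H),
\end{equation}
where $g_0=g^{(12,6)}$. We have $q(g_0,g_1)=\xi^{222}=q_{11}^{-1}$ and
$q(g_0,g_2)=\xi^{84}=q_{22}^{-1}$. Since $S^2(x_i)=q_{ii}^{-1}x_i$, it follows
that
\begin{equation}\label{square}
 S^2(h)=g_0hg_0^{-1}\qquad(h\in H).
\end{equation}

\subsection{The tensor category}
We apply the following special case of a theorem of Davydov and Runkel
\cite[Theorem 2.5]{DR}. Suppose that a finite-dimensional Hopf algebra $H$ has
a symmetric non-degenerate Hopf pairing, and that the element $g_0$ attached
by \eqref{cointegral} to a non-zero cointegral $\lambda$ satisfies
\eqref{square}. Then, after a suitable rescaling of $\lambda$, the monoidal
structure of $\md(H)$ extends to
\[
 \bD=\md(H)\oplus\md(\K).
\]
Here, if $M$ is the simple object of the second summand and $X,Y\in\md(H)$,
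then $X\otimes M$ and $M\otimes X$ are the underlying space of $X$, and
$M\otimes M$ is the regular module $H$. The associativity constraint for
$(M,X,Y)$ is the identity. That for $(M,M,M)$ is a linear map $\phi:H\to H$
with $\varepsilon\circ\phi=\lambda$.

The counit $M\otimes M\to\one$ and a suitably scaled left integral
$\one\to M\otimes M$ make $M$ self-dual, because $\lambda$ does not vanish on
a non-zero integral. So $\bD$ is a finite rigid tensor category with simple
unit. For our $H$, we have $d(M)=288$, and all other simple objects are
invertible. By \cite[Proposition 2.6]{EO}, $\bD$ is the representation
category of a quasi-Hopf algebra, whose dimension is $2\cdot288^2$.

\subsection{Comodule algebras}
The proof of the next lemma follows the lifting method, which was applied to
comodule algebras in \cite{Mo} and to this Nichols algebra in \cite{He} and
\cite{GP}.

\begin{lem}\label{key}
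Let $A$ be a finite-dimensional left $H$-comodule algebra with coaction
$\delta$, and put $A_g=\{a\in A\mid\delta(a)=g\otimes a\}$ for $g\in\Gamma$.
Suppose that $A$ is an injective comodule, that $A_1=\K$, and that every
non-zero element of every $A_g$ is invertible. Then the algebra $A$ is not
semisimple.
\end{lem}

\begin{proof}
{\it Step 1: generators.} The set $\Sigma=\{f\in\Gamma\mid A_f\ne0\}$ is a
subgroup, and $A_f=\K e_f$ is a line for $f\in\Sigma$. The subalgebra
$A^0=\bigoplus_fA_f$ is the socle of the comodule $A$. The injective hull of
$\K g$ is $Bg\subset H$, so
\begin{equation}\label{dimA}
 \dim A=144\,|\Sigma|.
\end{equation}
The group $\Sigma$ acts on $A$ by $f\cdot a=e_fae_f^{-1}$. The space of all
$y\in A$ with $\delta(y)=c(y)\,x_i\otimes1+g_i\otimes y$ for some $c(y)\in\K$
is stable under this action, and $c(f\cdot y)=q(f,g_i)c(y)$. The functional
$c$ is non-zero: by injectivity, the unit map $\K1\to A$ extends to the
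subcomodule $\K1+\K x_i$ of $H$. By Maschke's theorem, there is $y_i\in A$ with
\begin{equation}
 \delta(y_i)=x_i\otimes1+g_i\otimes y_i,\qquad
 f\cdot y_i=q(f,g_i)y_i\quad(f\in\Sigma).
\end{equation}
Let $\tilde A=\cF\otimes A^0$ be the algebra with cross relations
$e_fx_i=q(f,g_i)x_ie_f$. Let $\pi:\tilde A\to A$ be the algebra map which fixes
$A^0$ and sends $x_i$ to $y_i$. If $p:\cF\#\K\Gamma\to H$ is the projection,
then
\begin{equation}\label{coaction}
 \delta(\pi(u))=(p\otimes\pi)\Delta(u)\qquad(u\in\cF).
\end{equation}

{\it Step 2: a basis.} Let $\cF'$ be a graded complement of $I$ in $\cF$.
Suppose that $u=\sum_fu_fe_f$ is non-zero, with $u_f\in\cF'$. Let $k$ be the
largest total degree which occurs, and let $u_{f,k}$ be the part of $u_f$ of
that degree. By \eqref{coaction}, the component of $\delta(\pi(u))$ in
$H(k)\otimes A$ is $\sum_fp(u_{f,k})f\otimes e_f\ne0$. In view of
\eqref{dimA}, $\pi$ therefore maps $\cF'\otimes A^0$ bijectively onto $A$.

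{\it Step 3: the power relations.} We say that $z\in A$ has \emph{weight}
$g\in\Gamma$ if $z\in A_g$ and $f\cdot z=q(f,g)z$ for all $f\in\Sigma$. If $z$
and $z'$ are non-zero of weights $g$ and $g'$, they are multiples of $e_g$ and
$e_{g'}$. So $zz'=q(g,g')z'z$ and $z'z=q(g',g)zz'$, whence
\begin{equation}\label{local}
 q(g,g)=1,\qquad q(g,g')^2=1 .
\end{equation}
Since $q_{11}$ and $q_{22}$ have orders $4$ and $2$, the quantum binomial
formula shows that $z_1=y_1^4$ and $z_2=y_2^2$ have weights $g_1^4$ and
$g_2^2$. But $q(g_1^4,g_2^2)^2=\xi^{16}\ne1$. Hence
\begin{equation}\label{dichotomy}
 z_1=0\quad\text{or}\quad z_2=0 .
\end{equation}

{\it Step 4: the third relation.} As $p(r)=0$, the element
$(p\otimes\id)\Delta(r)$ lies in $H\otimes I$. By (B1), the homogeneous
elements of $I$ of degree strictly below $(3,2)$, in the componentwise order,
are spanned by the words $x_1^ax_2^2x_1^b$ with $a+b\le2$. Since
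$z_2\in A_{g_2^2}$, the image of such a word under $\pi$ is a multiple of
$y_1^{a+b}z_2$. Thus $z=\pi(r)$ satisfies an equation
\begin{equation}\label{third}
 \delta(z)=g^{(3,2)}\otimes z+
 \sum_{k=1}^3t_k\,x_1^kg^{(3-k,2)}\otimes y_1^{3-k}z_2\qquad(t_k\in\K).
\end{equation}
The element $y_1^3z_2$ satisfies an equation of the same form with $t_3=1$.
So for some $t\in\K$, the element $z=\pi(r)-ty_1^3z_2$ satisfies \eqref{third}
with $t_3=0$.

For this $z$ and $k=1,2$, the component of $(\Delta\otimes\id)\delta(z)$ in
$H(k)\otimes H(3-k)\otimes A$ is zero. That of $(\id\otimes\delta)\delta(z)$ is
\[
 t_k\,x_1^kg^{(3-k,2)}\otimes x_1^{3-k}g_2^2\otimes z_2 .
\]
By coassociativity, $t_kz_2=0$, so $z\in A_{g^{(3,2)}}$. Since
$z=\pi(r-tx_1^3x_2^2)$, it has weight $g^{(3,2)}$. But
$q(g^{(3,2)},g^{(3,2)})=\xi^{162+12+48}=\xi^6\ne1$, so $z=0$ by \eqref{local}.

{\it Step 5: a grading.} We have shown that $\ker\pi$ contains the ideal $J$
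of $\tilde A$ generated by
\[
 x_1^4-z_1,\qquad x_2^2-z_2,\qquad r-t\,x_1^3z_2,
\]
where $z_1,z_2$ are viewed in $A^0$. Give $A^0$ degree zero. By (B1) and
induction on the total degree, $\cF'\otimes A^0$ spans $\tilde A/J$. Hence
$A\cong\tilde A/J$ by Step 2.

If $z_1=0$, the three generators of $J$ are homogeneous for the degree in
$x_1$. If $z_2=0$, they are homogeneous for the degree in $x_2$. By
\eqref{dichotomy}, $A$ is therefore graded by the non-negative integers, with
one of the non-zero elements $y_i$ in degree one. Its part of positive degree
is a non-zero nilpotent ideal.
\end{proof}

Now suppose that $\bD$ has a semisimple module category $\bN$, and take a
simple object $N\in\bN$. The functor $X\mapsto\bN(X\otimes N,N)$ is exact, so
it is represented by an injective object $E$ of $\bD$. By
\cite[Section 7.9]{EGNO}, $E$ is an algebra in $\bD$, and
\[
 \bN(X\otimes N,Y\otimes N)\cong\bD(X,Y\otimes E),
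\]
with composition induced by the product of $E$. Let $A$ be the component of
$E$ in $\md(H)$. It is a subalgebra and an injective object. We have
\begin{equation}\label{endo}
 \End_{\bN}(M\otimes N)\cong\bD(M,M\otimes E)=\bD(M,M\otimes A)=A .
\end{equation}
Since the associativity constraint for $(M,A,A)$ is the identity,
\eqref{endo} respects the products. So $A$ is semisimple as an ordinary
algebra.

On the other hand, let $\chi$ be a one-dimensional $H$-module. Then
$\chi\otimes N$ is simple, so a non-zero map $\chi\to A$ corresponds to an
isomorphism $\chi\otimes N\cong N$. In that case $\chi^{-1}\otimes N\cong N$
too, and the product of the two corresponding elements of $A$ is a non-zero
element of $\Hom(\one,A)=\End(N)=\K$. Thus every element which spans a
one-dimensional submodule of $A$ is invertible.

Since $H\cong H^*$, we may regard $A$ as a right $H$-comodule algebra. Then
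$A^{\rm op}$, with the left coaction $a\mapsto\sum S(a_{(1)})\otimes a_{(0)}$,
satisfies the hypotheses of Lemma \ref{key} and is not semisimple. This
contradiction shows that $\bD$ has no semisimple module category.

\subsection{Positive characteristic}
Let $\K$ have characteristic $p>0$. We use a cocycle on an infinitesimal
group scheme (cf.\ \cite{Ge}) and give a direct proof. Let
$H'=\K[x,y,z]/(x^p,y^p,z^p)$, with $x,y,z$ primitive, and put
\[
 \Phi=\sum_{k=0}^{p-1}\frac1{k!}\,x^k\otimes y^k\otimes z^k .
\]
This element is multiplicative in each tensor factor, so it is a normalized
$3$-cocycle. It makes $H'$ a quasi-Hopf algebra.

Suppose that $N$ is a simple object of a semisimple module category over
$\md(H')$ with this associator. As $H'$ is local, $X\otimes N$ is a sum of
$\dim X$ copies of $N$. So $X\mapsto\Hom(N,X\otimes N)$ is an exact monoidal
functor to $\md(\K)$. It is represented by the projective cover $H'$ of $\K$,
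so as a plain functor it is isomorphic to the forgetful one. Its monoidal
structure gives an invertible $\Theta\in H'\otimes H'$ with
\[
 \Phi=\Theta_{23}\,\Theta_{12}^{-1}\,(\id\otimes\Delta)(\Theta)\,
 (\Delta\otimes\id)(\Theta)^{-1}.
\]
Consider the homomorphism
$\Alt(\Psi)=\prod_{\sigma\in S_3}\sigma(\Psi)^{\mathrm{sgn}\,\sigma}$ on the
units of the commutative algebra $H'^{\otimes3}$. It takes the same value on
$\Theta_{23}$ and $\Theta_{12}$, which differ by an even permutation. It is
trivial on the last two factors, each of which is fixed by a transposition.
So $\Alt(\Phi)=1$. But the part of $\Alt(\Phi)$ of degree three is
$\sum_\sigma\mathrm{sgn}(\sigma)\,\sigma(x\otimes y\otimes z)\ne0$, a
contradiction.

Combining the two cases with the last paragraph of Section 2, we obtain the
following.

\begin{thm}\label{negative}
Over every algebraically closed field, there is a finite-dimensional
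quasi-Hopf algebra whose representation category has no semisimple module
category. This category has no fiber functor over a finite-dimensional
semisimple algebra. In particular, it is not monoidally equivalent to the
category of finite-dimensional modules or comodules of any face algebra or
weak bialgebra. The quasi-Hopf algebra can be taken of dimension
$2\cdot288^2$ in characteristic zero, and of dimension $p^3$ in
characteristic $p$.
\end{thm}

\noindent{\it Remark}. By Theorem \ref{universal}, these categories are
nevertheless comodule categories of Hopf algebroids over
$\varinjlim M_{n!}(\K)$. We do not claim that the dimensions above are minimal.

\end{document}
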